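\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{Acorollary}[Atheorem]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\SA}{\mathcal{S}(A)}
\newcommand{\SB}{\mathcal{S}(B)}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Fib}{\textnormal{Fib}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The space of subgroups of an uncountable abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
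We show that every homeomorphism between the spaces of subgroups of two abelian groups of rank at least $\aleph_2$ comes from a piecewise isomorphism of the groups, and we prove a related rigidity theorem for all abelian groups of cardinality at least $\aleph_2$. We deduce explicit classifications for several families of groups, and find $2^\kappa$ homeomorphism types in each cardinality $\kappa\ge\aleph_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a discrete abelian group. Its subgroups form a closed subset $\SA$ of the cube $2^A$, and hence a compact totally disconnected space, the Chabauty space of $A$. We are concerned with deciding when two such spaces are homeomorphic.

For countable groups, the problem was solved by Cornulier, Guyot and Pitsch \cite{CGP10}. The space $\SA$ is a Cantor set unless $A$ is minimax, and in the minimax case it is described by one or two explicit integers. For uncountable $A$, they show that $\SA$ determines $|A|$ and leave the classification open. Tsybenko \cite{Tsy86} proved that $\SA$ is homeomorphic to $2^{\aleph_1}$ when $|A|=\aleph_1$, and is not dyadic when $|A|\ge\aleph_2$. Leiderman and Protasov \cite{LP08} showed that it always has countable cellularity. Gartside and Smith \cite{GS10} obtained the analogue of Tsybenko's first result for profinite groups of weight $\aleph_1$, and also leave larger weights open. To our knowledge, no two abelian groups of the same uncountable cardinality were known to have non-homeomorphic spaces of subgroups.

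Thus, up to $\aleph_1$ and outside the minimax case, $\SA$ remembers only the cardinality of $A$. In this article we show that the situation is reversed from $\aleph_2$ on. For instance, if the torsion-free rank $r(A)$ is at least $\aleph_2$, then the position of a point $H$ in the topological space $\SA$ determines the group $A/H$ up to isomorphism.

A \emph{section} over $A$ is a map $s$ which assigns to each $H\in\SA$ an element of $A/H$ by a finite case distinction. That is,
$$s(H)=g(H\cap E)+H$$
for some finite set $E\subset A$ and some map $g:2^E\to A$. Sections form an abelian group $\Gamma(A)$, which is easy to compute (Lemma \ref{gamma}):
$$\Gamma(A)\simeq\bigoplus_{F\le A\text{ finitely generated}}A/F.$$
For an abelian group $G$, write $G[n]=\{g\in G\mid ng=0\}$, so that $G[0]=G$, and let $G^{(\kappa)}$ be the direct sum of $\kappa$ copies of $G$. A homomorphism $\Phi:\Gamma(A)[n]\to\Gamma(B)[n]$ \emph{covers} a homeomorphism $f:\SA\to\SB$ if, for all $s$ and $H$,
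$$s(H)=0\iff\Phi(s)(f(H))=0.$$

\begin{Atheorem}[see Paragraph \ref{subs:rigid}]\label{thA}
Let $A,B$ be abelian groups and $f:\SA\to\SB$ a homeomorphism. Suppose that $A$ contains $(\Z/n\Z)^{(\aleph_2)}$, where $n=0$ or $n\ge2$. Then $f$ is covered by an isomorphism $\Gamma(A)[n]\to\Gamma(B)[n]$, unique up to multiplication by a locally constant function $\SA\to(\Z/n\Z)^\times$. In particular,
$$(A/H)[n]\simeq(B/f(H))[n]\quad\text{for every }H\in\SA.$$
\end{Atheorem}

Every abelian group of cardinality at least $\aleph_2$ satisfies the hypothesis for some $n$. By Tsybenko's theorem, $\aleph_2$ cannot be replaced by $\aleph_1$.

For sections $s$ and $t$, let $s*t$ be the section equal to $s$ where $t$ vanishes, and to $0$ elsewhere. A \emph{piecewise isomorphism} from $A$ to $B$ is a group isomorphism $\Gamma(A)\to\Gamma(B)$ preserving the operation $*$. This notion is purely algebraic, and every piecewise isomorphism covers a homeomorphism (Lemma \ref{stone}). Call $A$ \emph{thick} if either $r(A)\ge\aleph_2$, or $A$ is a non-zero torsion group which contains $(\Z/n\Z)^{(\aleph_2)}$ whenever it contains $\Z/n\Z$.

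\begin{Atheorem}[see Paragraph \ref{subs:rigid}]\label{thB}
Let $A,B$ be abelian groups. Suppose that $r(A)\ge\aleph_2$, or that both groups are thick. Then every homeomorphism $\SA\to\SB$ is covered by a piecewise isomorphism. Thus $\SA$ and $\SB$ are homeomorphic if and only if $A$ and $B$ are piecewise isomorphic. In this case each of $A$, $B$ is a quotient of the other.
\end{Atheorem}

There are countably many homeomorphism types for countable groups, and a single one in cardinality $\aleph_1$. Theorem \ref{thB}, combined with Shelah's rigid systems \cite{She74}, completes the count.

\begin{Acorollary}[see Paragraph \ref{subs:rigid}]\label{corC}
Let $\kappa\ge\aleph_2$.
\begin{itemize}
\item[$(i)$] The spaces $\SA$ with $|A|=\kappa$ fall into exactly $2^\kappa$ homeomorphism types. None of them is homogeneous.
\item[$(ii)$] If $A$ is Hopfian of rank $\kappa$, then $\SB$ is homeomorphic to $\SA$ only for abelian groups $B$ isomorphic to $A$.
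\end{itemize}
\end{Acorollary}

For large powers of countable groups, the operation $*$ can be forgotten, and the group $\Gamma(A)$ alone is a complete invariant.

\begin{Atheorem}[see Paragraph \ref{subs:class}]\label{thD}
Let $A,B$ be direct sums of countable abelian groups, both of cardinality $\kappa\ge\aleph_2$, with $A\simeq A^{(\kappa)}$ and $B\simeq B^{(\kappa)}$. Then $\SA$ and $\SB$ are homeomorphic if and only if
$$\bigoplus_{F\le A}A/F\;\simeq\;\bigoplus_{F\le B}B/F,$$
where $F$ ranges over finitely generated subgroups.
\end{Atheorem}

In two classical families we obtain cardinal invariants. For $p$ prime and $k\ge0$, let $m_{p,k}(A)$ be the cardinality of $p^k(A\otimes\Z_{(p)})$, where $\Z_{(p)}$ is the localization of $\Z$ at $p$.

\begin{Atheorem}[see Paragraph \ref{subs:class}]\label{thE}
Let $A,B$ be as in Theorem \ref{thB}, and suppose that $A$ is a direct sum of cyclic groups (resp.\ is divisible). Then $\SA$ and $\SB$ are homeomorphic if and only if
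\begin{itemize}
\item[$(i)$] $B$ is a direct sum of cyclic groups (resp.\ is divisible), and
\item[$(ii)$] $r(A)=r(B)$, and $m_{p,k}(A)=m_{p,k}(B)$ for all $p$ and $k$.
\end{itemize}
\end{Atheorem}

In particular, for $\kappa\ge\aleph_2$, the groups $\Z^{(\kappa)}$, $\Q^{(\kappa)}$ and $(\Z/n\Z)^{(\kappa)}$, $n\ge2$, have pairwise non-homeomorphic spaces of subgroups. Also, whether a torsion-free group $A$ of cardinality $\kappa$ is free can be read from $\SA$. For the remaining groups of cardinality at least $\aleph_2$, those which are not thick, Theorem \ref{thA} gives necessary conditions, but we do not obtain a classification.

Comparing two compact spaces through matching commutative squares of their quotients is the idea of Shchepin's spectral method \cite{Shc81}. The threshold $\aleph_2$ is familiar from that work and from Shapiro's theorem on hyperspaces \cite{Sha76}. The new point is that, for spaces of subgroups, such a square determines a part of the inclusion order. This part is large enough for Baer's theorem on lattice isomorphisms \cite{Bae39} to apply.

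\setcounter{tocdepth}{1}
\tableofcontents

Section \ref{sec:top} deals with sections and gives the topological description of inclusion (Paragraph \ref{subs:incl}). Section \ref{sec:gen} is algebraic and adapts Baer's theorem to our situation. Theorems \ref{thA} and \ref{thB} are proved in Section \ref{sec:der}. In Section \ref{sec:abs} we construct homeomorphisms and deduce Theorems \ref{thD} and \ref{thE}.

\section{Topological preliminaries}\label{sec:top}

All groups are abelian. Throughout, $n$ is $0$ or an integer $\ge2$, we set $R=\Z/n\Z$, and $\Lambda$ is the finite group of units of $R$. An element of order $0$ means an element of infinite order.

A subgroup $M\in\SA$ has a basis of neighbourhoods of the form
\begin{equation}\label{basic}
\{N\mid F\le N,\ N\cap X=\emptyset\},
\end{equation}
with $F\le M$ finitely generated and $X\subset A\setminus M$ finite. A subset of $\SA$ is clopen if and only if membership of $H$ in it depends only on the trace $H\cap E$, for some finite set $E$.

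\subsection{Sections}

The zero set of a section is clopen, and sections can be glued along a finite clopen partition. For $a\in A$, let $s_a$ be the section with value $a+H$ if $na\in H$, and $0$ otherwise. These sections show that the evaluation map $\Gamma(A)[n]\to(A/H)[n]$ is onto. Hence a homomorphism $\Phi$ covering $f$ induces injective homomorphisms
$$\Phi_H:(A/H)[n]\to(B/f(H))[n],$$
which are isomorphisms if $\Phi$ is one.

\begin{lemma}\label{gamma}
The group $\Gamma(A)$ is isomorphic to $\bigoplus_FA/F$, where $F$ ranges over the finitely generated subgroups of $A$.
\end{lemma}
\begin{proof}
Map $a+F$ to the section equal to $a+H$ on $U_F=\{H\mid F\le H\}$ and to $0$ elsewhere. By inclusion-exclusion, the indicator function of a clopen set is an integral combination of those of the sets $U_F$. So the resulting homomorphism is onto. The image of a non-zero element of the direct sum does not vanish at a minimal member $F$ of its support, so the homomorphism is injective.
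\end{proof}

\begin{lemma}\label{stone}
A group isomorphism $\Phi:\Gamma(A)\to\Gamma(B)$ preserves $*$ if and only if it covers a homeomorphism.
\end{lemma}
\begin{proof}
If $\Phi$ covers a homeomorphism, it is computed pointwise by the isomorphisms $\Phi_H$, and so preserves $*$.

For the converse, note that the supports $\{H\mid s(H)\ne0\}$ of sections are exactly the compact open subsets of $\SA\setminus\{A\}$. Indeed, such a subset is covered by finitely many sets $\{H\mid a\notin H\}$. The support of $s$ lies in that of $t$ if and only if $s*t=0$. So if $\Phi$ preserves $*$, it induces an isomorphism between the lattices of compact open subsets. Stone duality gives a homeomorphism $\SA\setminus\{A\}\to\SB\setminus\{B\}$. Its extension to the one-point compactifications is covered by $\Phi$.
\end{proof}

\subsection{Extension from countable subgroups}

Let $\Sigma\subset\SA$ be the set of countable subgroups. Since $H$ and $\gen{H\cap E}$ have the same trace on $E$, the set $\Sigma$ is dense.

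\begin{lemma}\label{extend}
\begin{itemize}
\item[$(i)$] Let $\varepsilon$ be a map from $\Sigma$ to a finite set. Suppose that for every convergent sequence $H_k\to H$ in $\Sigma$ we have $\varepsilon(H_k)=\varepsilon(H)$ for large $k$. Then $\varepsilon$ extends to a locally constant map on $\SA$.
\item[$(ii)$] Let $\Lambda_0$ be a subgroup of $\Lambda$, and let $t(H)\in(A/H)[n]^l$ be given for each $H\in\Sigma$. Say that $a\in A^l$ \emph{fits} $H$ if its image modulo $H$ lies in $\Lambda_0t(H)$. Suppose that for every convergent sequence $H_k\to H$ in $\Sigma$, each tuple fitting $H$ fits $H_k$ for large $k$. Then there is $s\in\Gamma(A)[n]^l$ with $s(H)\in\Lambda_0t(H)$ for all $H\in\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a countable set $c(E)\subset A$ is attached to each finite set $E\subset A$ containing $0$. Then there is an increasing sequence of such sets $E_k$ whose union is a subgroup $D$ containing every $c(E_k)$. To get it, enumerate $\gen{E_j\cup c(E_j)}$ once $E_j$ is defined, and form $E_{k+1}$ by adding to $E_k$ the first $k$ terms of these enumerations for $j\le k$. The space $\Sub(D)\subset\Sigma$ is compact and metrizable. If $H_k,H'_k\le D$ have the same trace on $E_k$, and $H_k\to H$ along a subsequence, then $H'_k\to H$ along it.

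$(i)$ It suffices to find $E$ such that $\varepsilon(H)$ depends only on $H\cap E$. If there is none, choose $H_E,H'_E\in\Sigma$ with the same trace on $E$ and different values of $\varepsilon$, and set $c(E)=H_E\cup H'_E$. Then $H_{E_k}$ and $H'_{E_k}$ have a common limit in $\Sub(D)$ along a subsequence, a contradiction.

$(ii)$ It suffices to find $E$ such that, for each trace on $E$, a single tuple fits all the members of $\Sigma$ with this trace. This defines $s$, and $ns=0$ by density. If there is no such $E$, then for each $E$ we can choose subgroups $H_{E,a}\in\Sigma$, for $a\in E^l$, all with the same trace on $E$, such that $a$ does not fit $H_{E,a}$. Let $c(E)$ contain these subgroups and the entries of a tuple $a_E$ fitting $H_{E,0}$.

Along a subsequence, $H_{E_k,0}$ tends to some $H\le D$. Let $a$ fit $H$. Then $a$ fits some $H_{E_k,0}$, so it is congruent to a multiple of $a_{E_k}$ modulo this subgroup. Hence $a\in D^l$, and $a\in E_k^l$ for large $k$. Now $H_{E_k,a}\to H$ along the subsequence, and $a$ fits none of these subgroups. This is a contradiction.
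\end{proof}

\subsection{A topological description of inclusion}\label{subs:incl}

\begin{definition}
A subgroup $G_0\le G$ is \emph{ample} if for every $a\in G$ and every finite set $X\subset G\setminus\{0\}$, there is $d\in G_0$ with $\gen{a-d}\cap X=\emptyset$.
\end{definition}

A subgroup containing an ample subgroup is ample.

\begin{lemma}\label{ample}
Every group $G$ has a countable ample subgroup.
\end{lemma}
\begin{proof}
For $F\le G$ finitely generated, call $\{(k,g)\in\Z\times F\mid ka=g\}$ the type of $a$ over $F$. It is a subgroup of $\Z\times F$, so there are countably many types over $F$. In countably many steps we obtain a countable subgroup $G_0$ such that, for each finitely generated $F\le G_0$, every type over $F$ which occurs in $G$ occurs in $G_0$.

Given $a$ and $X$, let $d\in G_0$ have the same type as $a$ over $F=G_0\cap\gen{a,X}$. If $k(a-d)\in X$, then $kd\in F$. So $ka=kd$ and $0\in X$, which is absurd.
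\end{proof}

Fix $A_1,A_2\le A$. Write $M\equiv_iN$ if $M\cap A_i=N\cap A_i$, and set
$$\Fib(H)=\{M\in\SA\mid M\equiv_1H,\ M\equiv_2H\}.$$
For $U\subset\SA$, let $U^\sharp$ be the set of those $N$ for which there are $N_0,N_1,N_2\in U$ with
\begin{equation}\label{zigzag}
N\equiv_1N_1\equiv_2N_0\equiv_1N_2\equiv_2N.
\end{equation}
Write $M\preceq M'$ if $U^\sharp$ is a neighbourhood of $M'$ for every neighbourhood $U$ of $M$. This relation depends only on the topology and on the two equivalence relations.

If $G$ is a group with two given subgroups $G_1,G_2$, call $N\le G$ \emph{transversal} if $N\cap G_1=N\cap G_2=0$. Let $\mathcal T(G)$ be the set of transversal subgroups, ordered by inclusion.

\begin{proposition}\label{order}
Let $H\le A$, let $G_i$ be the image of $A_i$ in $A/H$, and set $C=A_1+A_2$ and $G=G_1+G_2$. Assume that
\begin{itemize}
\item[(a)] the image of $A_1\cap A_2$ is ample in $G_1$;
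\item[(b)] $H\cap C=(H\cap A_1)+(H\cap A_2)$.
\end{itemize}
For $M\in\Fib(H)$, let $\overline M$ be the image of $M\cap C$ in $G$. Then $M\mapsto\overline M$ maps $\Fib(H)$ onto $\mathcal T(G)$, and for $M,M'\in\Fib(H)$ and $a\in C$ we have
$$a\in M\iff a+H\in\overline M,\qquad M\preceq M'\iff\overline M\le\overline{M'}.$$
\end{proposition}
\begin{proof}
By (b), every $M\in\Fib(H)$ contains $H\cap C$. This gives the first equivalence and shows that $\overline M$ is transversal. The inverse image in $A$ of a transversal subgroup belongs to $\Fib(H)$, whence surjectivity. It remains to prove that $M\preceq M'$ if and only if $M\cap C\le M'$.

Suppose that $M\cap C\le M'$, and let $U$ be the neighbourhood \eqref{basic} of $M$. Set $F_0=F\cap C$, $P_1=A_1+F_0$, $P_2=A_2+F_0$ and $P_0=P_1\cap P_2$. The subgroups $N$ containing $F_0$ form a neighbourhood of $M'$. For such $N$, define
$$N_i=(N\cap P_i)+F\qquad(i=0,1,2).$$
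Since $P_i\cap F=F_0\le N$, a sum $p+y$ with $p\in P_i$ and $y\in F$ lies in $N_i$ if and only if $p\in N$. So $N_i$ depends continuously on $N$. Moreover $N_i\cap C=N\cap P_i$, which gives \eqref{zigzag}. When $N=M'$, we have $N\cap P_i=(M'\cap A_i)+F_0\le M$ for $i=1,2$. The three groups $N_i$ then lie between $F$ and $M$, and so belong to $U$. By continuity they belong to $U$ for all $N$ near $M'$. Thus $M\preceq M'$.

Suppose now that $x=a_1+a_2\in M\setminus M'$, with $a_i\in A_i$, and let $U=\{N\mid x\in N\}$. We claim that if $N\in U^\sharp$ contains $a_1-d$ for some $d\in A_1\cap A_2$, then $x\in N$. Indeed, a member of $U$ contains $a_1-d\in A_1$ if and only if it contains $a_2+d\in A_2$. Following \eqref{zigzag}, we find both elements in $N_1$, then in $N_0$, then in $N_2$, and finally $a_2+d\in N$.

Let $X$ be a finite subset of $A\setminus M'$ containing $x$. As $M'\equiv_1H$, the image of $A_1$ in $A/M'$ is identified with $G_1$. By (a), there is $d\in A_1\cap A_2$ such that $N=M'+\gen{a_1-d}$ misses $X$. By the claim, $N\notin U^\sharp$. Since $X$ is arbitrary, $U^\sharp$ is not a neighbourhood of $M'$.
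\end{proof}

\section{Generalities}\label{sec:gen}

\subsection{Independence}\label{subs:indep}

A family $(x_i)$ in $G[n]$ is \emph{independent modulo} a subgroup $P\le G$ if a finite sum $\sum m_ix_i$, with $m_i\in R$, lies in $P$ only when all $m_i$ are zero. When $P=0$ we just say independent.

We shall often use the following remark. If $G$ contains $R^{(\kappa)}$ with $\kappa$ uncountable, and $|P|<\kappa$, then $G[n]$ contains $\kappa$ elements independent modulo $P$. One takes the basis vectors which occur in no element of $P\cap R^{(\kappa)}$.

\begin{lemma}\label{large}
Let $B$ be a group with $r(B)\le\aleph_1$.
\begin{itemize}
\item[$(i)$] If $|B|\ge\aleph_2$, then $B$ contains $(\Z/p\Z)^{(\aleph_2)}$ for some prime $p$.
\item[$(ii)$] If $n\ge2$ and a quotient of $B$ contains $R^{(\aleph_2)}$, then so does $B$.
\end{itemize}
\end{lemma}
\begin{proof}
The torsion subgroup $T=\bigoplus T_p$ has index at most $\aleph_1$, and an uncountable $p$-group has the same cardinality as its socle. This gives $(i)$.

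For $(ii)$ we can suppose that $n=p^k$. The image of $T_p$ in the quotient contains a subgroup of index at most $\aleph_1$ of $R^{(\aleph_2)}$. So $p^{k-1}T_p$, and hence its socle, has cardinality at least $\aleph_2$. Dividing the members of a basis of this socle by $p^{k-1}$, we get an independent family in $T_p[n]$.
\end{proof}

\subsection{Transversal subgroups}

We use the following form of the fundamental theorem of projective geometry, see \cite{Bae39} or \cite[\S2.6]{Sch94}.

\begin{theorem}[Baer]\label{baer}
Let $N$ be a free $R$-module of finite rank at least $3$, and $N'$ an abelian group. Every isomorphism between the subgroup lattices of $N$ and $N'$ is induced by a group isomorphism $N\to N'$.
\end{theorem}

The references treat $n=0$ and prime powers. The general case follows by restricting to the primary components.

Let $G$ be a group with two given subgroups $G_1,G_2$. A finite family in $G[n]$ is \emph{regular} if it is independent modulo $G_1$ and modulo $G_2$. Equivalently, it is an $R$-basis of a transversal subgroup. \emph{In this paragraph we assume that $G$ has regular families of every finite length.} Say that $z\in G[n]$ is \emph{free over} a subgroup $P$ if it is independent modulo $G_1+P$ and modulo $G_2+P$. In this case, adding $g+z$, with $g\in P[n]$, to a regular family in $P$ gives a regular family.

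\begin{lemma}\label{free}
Over every finitely generated subgroup $P$ there is a free element.
\end{lemma}
\begin{proof}
Let $P$ have $k$ generators and let $N\simeq R^{2k+1}$ be transversal. The group $N\cap(G_i+P)$ embeds into $(G_i+P)/G_i$, so it has $k$ generators. By the elementary divisor theorem, the sum of these two groups lies in the span of $2k$ members of some basis of $N$. The remaining member is free over $P$.
\end{proof}

\begin{lemma}\label{prop}
Let $\varphi,\chi$ be homomorphisms from $G[n]$ to a group, with $\varphi$ injective. If $\gen{\chi(x)}=\gen{\varphi(x)}$ for every regular element $x$, then $\chi=u\varphi$ for some $u\in\Lambda$.
\end{lemma}
\begin{proof}
For regular $x$, write $\chi(x)=u(x)\varphi(x)$ with $u(x)\in\Lambda$. If $(x,y)$ is a regular pair, then $u(x)=u(x+y)=u(y)$. Any two regular elements $x,y$ form regular pairs with an element free over $\gen{x,y}$, so $u$ is constant. Finally, each $g\in G[n]$ is the difference of the regular elements $g+z$ and $z$, where $z$ is free over $\gen g$.
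\end{proof}

\begin{proposition}\label{coord}
Let $G'$ be a group with two given subgroups, and $\lambda:\mathcal T(G)\to\mathcal T(G')$ an order isomorphism. There is an isomorphism $\varphi:G[n]\to G'[n]$, unique up to $\Lambda$, such that $\lambda(\gen x)=\gen{\varphi(x)}$ for every regular $x$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the set of transversal subgroups of $G$ which are $R$-free of finite positive rank. For $N\in\mathcal F$, the map $\lambda$ restricts to an isomorphism between the subgroup lattices of $N$ and $\lambda(N)$. Let $I(N)$ be the set of group isomorphisms inducing it. By Lemma \ref{free}, $N$ lies in a member of $\mathcal F$ of rank at least $3$, so $I(N)\neq\emptyset$ by Theorem \ref{baer}. An automorphism of $N$ preserving all subgroups is a scalar, so $\Lambda$ acts simply transitively on $I(N)$. Hence the restriction maps between these sets are bijective.

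Let $N,N',Z\in\mathcal F$ be such that $N+Z$ and $N'+Z$ lie in $\mathcal F$. The restriction maps
$$I(N)\leftarrow I(N+Z)\to I(Z)\leftarrow I(N'+Z)\to I(N')$$
define a bijection $\tau_Z:I(N)\to I(N')$. It is unchanged if $Z$ is replaced by a subgroup satisfying the same conditions. If $z$ and $z'$ are each free over $N+N'$, and $w$ is free over $N+N'+\gen{z,z'}$, then
$$\tau_{\gen z}=\tau_{\gen{z,w}}=\tau_{\gen w}=\tau_{\gen{z',w}}=\tau_{\gen{z'}}.$$
So we have canonical bijections $I(N)\to I(N')$. They are compatible with composition (take $z$ free over the sum of three groups), and are the restriction maps when $N'\le N$. We can therefore choose a member of each $I(N)$, compatibly with restriction. This defines $\varphi$ on regular elements, with $\varphi(x+y)=\varphi(x)+\varphi(y)$ for regular pairs $(x,y)$.

For $g\in G[n]$, set $\varphi(g)=\varphi(g+z)-\varphi(z)$, with $z$ free over $\gen g$. This agrees with the previous value if $g$ is regular. If $w$ is free over $\gen{g,z}$, the regular pairs $(g+z,w)$ and $(z,g+w)$ have the same sum, so $z$ and $w$ give the same value. Comparing two choices of $z$ with a common $w$, we see that $\varphi(g)$ is well defined. If $z$ is free over $\gen{g,h}$ and $w$ is free over $\gen{g,h,z}$, then
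$$\varphi(g+h)=\varphi\big((g+z)+(h+w)\big)-\varphi(z+w)=\varphi(g)+\varphi(h).$$

The homomorphism $\varphi$ sends regular families to regular families. So the construction applies to $\lambda^{-1}$ and yields $\varphi':G'[n]\to G[n]$. By Lemma \ref{prop}, $\varphi'\varphi$ and $\varphi\varphi'$ are multiplications by units, so $\varphi$ is bijective. The same lemma gives uniqueness.
\end{proof}

\section{The derivative of a homeomorphism}\label{sec:der}

In this section, $f:\SA\to\SB$ is a homeomorphism.

\subsection{Frames}

For $a\in A$, choose a finite set $\sigma(a)\subset B$ such that the condition $a\in H$ depends only on $f(H)\cap\sigma(a)$. Choose $\sigma(b)\subset A$, for $b\in B$, symmetrically. A pair of subgroups $A'\le A$, $B'\le B$ is \emph{closed} if $\sigma(a)\subset B'$ for all $a\in A'$ and $\sigma(b)\subset A'$ for all $b\in B'$. For such a pair,
\begin{equation}\label{closed}
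M\cap A'=N\cap A'\iff f(M)\cap B'=f(N)\cap B'.
\end{equation}
Subsets of cardinality at most $\aleph_1$ are contained in a closed pair of cardinality at most $\aleph_1$. We fix such a pair $(A_1,B_1)$ and call it the \emph{pivot}.

Given $H\le A$ and a second closed pair $(A_2,B_2)$, we write $K=f(H)$. We denote by $G_i$ the image of $A_i$ in $A/H$ and by $G'_i$ the image of $B_i$ in $B/K$, and we set $G=G_1+G_2$ and $G'=G_1'+G_2'$.

\begin{definition}
The subgroup $H$ is \emph{admissible} if $G_1$ contains $R^{(\aleph_1)}$ and $(A/H)[n]$ contains an infinite family independent modulo $G_1$. A \emph{frame} for $H$ is then a closed pair $(A_2,B_2)$ of countable subgroups such that
\begin{itemize}
\item conditions (a) and (b) of Proposition \ref{order} hold for $(A_1,A_2,H)$ and for $(B_1,B_2,K)$;
\item $G_2[n]$ contains an infinite family independent modulo $G_1$.
\end{itemize}
\end{definition}

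\begin{lemma}\label{frames}
Countably many admissible subgroups have a common frame, which can be chosen to contain given countable subsets of $A$ and $B$.
\end{lemma}
\begin{proof}
By Lemma \ref{ample} and admissibility, condition (a) and the last condition hold as soon as $A_2$ and $B_2$ contain suitable countable sets. For $a\in A_1+H$, choose $c_H(a)\in A_1$ with $a-c_H(a)\in H$. Suppose that $A_2$ is stable under this partial map. If $a_1+a_2\in H$ with $a_i\in A_i$, then $c=c_H(a_2)$ lies in $A_1\cap A_2$, and
$$a_1+a_2=(a_1+c)+(a_2-c)\in(H\cap A_1)+(H\cap A_2).$$
So (b) holds, and the same applies to $K$. It is thus enough to close countable sets under $\sigma$, the group operations, and countably many partial maps.
\end{proof}

Fix a frame for $H$. By \eqref{closed}, $f$ preserves $\equiv_1$ and $\equiv_2$. So it maps $\Fib(H)$ onto $\Fib(K)$ and preserves $\preceq$. By Proposition \ref{order}, the formula $\lambda(\overline M)=\overline{f(M)}$ defines an order isomorphism $\mathcal T(G)\to\mathcal T(G')$.

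Take infinite sequences $v_i\in G_2[n]$, independent modulo $G_1$, and $c_i\in G_1[n]$, independent modulo the countable group $G_2$. The elements $c_i+v_i$ provide regular families of every length. Proposition \ref{coord} now attaches to the frame an isomorphism $\varphi:G[n]\to G'[n]$, unique up to $\Lambda$.

\begin{lemma}\label{crit}
Let $a\in A_1+A_2$ and $b\in B_1+B_2$, with $a+H$ regular. The following are equivalent:
\begin{itemize}
\item $\gen{b+K}=\gen{\varphi(a+H)}$;
\item for every $M\in\Fib(H)$, we have $a\in M$ if and only if $b\in f(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $a\in M$ if and only if $\gen{a+H}\le\overline M$, that is, $\varphi(a+H)\in\overline{f(M)}$. So the second condition says that $\varphi(a+H)$ and $b+K$ lie in the same transversal subgroups of $G'$. This follows from the first condition. Conversely, it implies that $b+K$ lies in $\gen{\varphi(a+H)}$. Then $\gen{b+K}$ is transversal, and so contains $\varphi(a+H)$.
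\end{proof}

\begin{proposition}\label{deriv}
Let $H$ be admissible. There is an isomorphism
$$\varphi_H:(A/H)[n]\to(B/K)[n],$$
unique up to $\Lambda$, which for every frame restricts to an isomorphism attached to that frame. Moreover, $G'_1$ contains an element of order $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{frames}, the frames for $H$ form a directed family exhausting $A$ and $B$. Consider a frame contained in another one, and mark the objects of the larger one with a tilde. It suffices to show that $\tilde\varphi$ restricts on $G[n]$ to a unit multiple of $\varphi$.

Let $x\in G[n]$ be regular with respect to $(G_1,G\cap\tilde G_2)$. It is then regular for both frames. Since $\widetilde{\Fib}(H)\subset\Fib(H)$, Lemma \ref{crit}, applied in the small frame and then in the large one, gives $\gen{\varphi(x)}=\gen{\tilde\varphi(x)}$. Regular families of every length exist for $(G_1,G\cap\tilde G_2)$, because the $c_i$ above can be taken independent modulo $\tilde G_2$. We conclude by Lemma \ref{prop}.

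For the last assertion, $G'[n]\simeq G[n]$ contains $R^{(\aleph_1)}$, while $G'/G'_1$ is countable. So the difference of two distinct basis vectors lies in $G'_1$.
\end{proof}

We call $\varphi_H$ the \emph{derivative} of $f$ at $H$.

\begin{corollary}\label{pointwise}
If $A/H$ contains $R^{(\aleph_2)}$, then $(A/H)[n]\simeq(B/f(H))[n]$.
\end{corollary}
\begin{proof}
Choose a pivot containing lifts of $\aleph_1$ basis vectors. Then $H$ is admissible.
\end{proof}

\subsection{Continuity}

In this paragraph and the next one, we assume that $A$ contains $R^{(\aleph_2)}$, and we fix a pivot such that $A_1$ contains $R^{(\aleph_1)}$. By the remark in Paragraph \ref{subs:indep}, every $H\in\Sigma$ is admissible. The next lemma holds for any choice of the derivatives.

\begin{lemma}\label{cont}
Let $H_k\to H$ in $\Sigma$. For $1\le j\le l$, let $a_j\in A$ and $b_j\in B$ satisfy $na_j\in H$ and $\varphi_H(a_j+H)=b_j+f(H)$. Then for large $k$ there is $u_k\in\Lambda$ such that
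$$u_k\varphi_{H_k}(a_j+H_k)=b_j+f(H_k)\quad\text{for all }j.$$
\end{lemma}
\begin{proof}
We can suppose that $na_j\in H_k$ for all $j$ and $k$. Set $a_0=0$ and $b_0=0$. Let $D$ be a countable subgroup containing $H$, the $H_k$ and the $a_j$. Choose successively
\begin{itemize}
\item $v,v'\in A[n]$ independent modulo $A_1+D$;
\item a common frame for $H$ and the $H_k$, containing $D$, $v$, $v'$ and the $b_j$;
\item $c,c'\in A_1[n]$ independent modulo $A_2$.
\end{itemize}
Set $x_j=a_j+c+v$ for $0\le j\le l$, and $w=c'+v'$. Each pair $(x_j,w)$ has a regular image modulo $H$ and modulo every $H_k$. Let $y,w'\in B_1+B_2$ represent $\varphi_H(c+v+H)$ and $\varphi_H(w+H)$, and set $x'_j=b_j+y$.

Let $(x,x')$ be one of the pairs $(x_j,x_j')$, $(w,w')$, $(x_j+w,x_j'+w')$. By Lemma \ref{crit}, the clopen set
$$W=\{M\in\SA\mid x\in M\iff x'\in f(M)\}$$
contains $\Fib(H)$. Every cluster point of a sequence $M_k\in\Fib(H_k)$ lies in $\Fib(H)$. By compactness, $W$ thus contains $\Fib(H_k)$ for large $k$. For such $k$, Lemma \ref{crit} gives
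$$x'+f(H_k)=u_k(x)\,\varphi_{H_k}(x+H_k),\qquad u_k(x)\in\Lambda.$$
By independence, $u_k(x_j)=u_k(x_j+w)=u_k(w)$ for all $j$. It remains to subtract the equality for $x_0$ from the one for $x_j$.
\end{proof}

\subsection{Normalization}

We now remove the ambiguity by units.

\begin{proposition}\label{lift}
There is a homomorphism $\Psi:\Gamma(B)[n]\to\Gamma(A)[n]$ covering $f^{-1}$.
\end{proposition}
\begin{proof}
For $H\in\Sigma$ and $t\in\Gamma(B)[n]$, set $\psi_H(t)=\varphi_H^{-1}\big(t(f(H))\big)$. A section is locally represented by a constant element, so Lemma \ref{cont} gives the following.

\begin{itemize}
\item[$(\dagger)$] Let $H_k\to H$ in $\Sigma$, let $T\subset\Gamma(B)[n]$ be finite, and let $a_t\in A$ represent $\psi_H(t)$ for $t\in T$. For large $k$, there is $u_k\in\Lambda$ such that $a_t$ represents $u_k\psi_{H_k}(t)$ for all $t\in T$.
\end{itemize}

By Lemma \ref{extend}$(ii)$ with $\Lambda_0=\Lambda$, there are sections $s_{T,t}\in\Gamma(A)[n]$ such that, for each $H\in\Sigma$, the tuples $(s_{T,t}(H))_{t\in T}$ and $(\psi_H(t))_{t\in T}$ differ by a unit. Our aim is to rescale the $\psi_H$ so that $(\dagger)$ holds with $u_k=1$.

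Call an element of an $R$-module \emph{faithful} if its stabilizer in $\Lambda$ is trivial. Elements of order $n$ are faithful. As $\Lambda$ is finite, the set where a given section is faithful is clopen.

\emph{Step 1.} Let $\Theta=\{s_b\mid b\in B_1\}\subset\Gamma(B)[n]$. By the last assertion of Proposition \ref{deriv}, $\psi_H(\Theta)$ contains a faithful element for each $H\in\Sigma$. Let $A_*\le A$ have cardinality at most $\aleph_1$ and contain the finite sets $E$ used to define the sections $s_{T,t}$ with $T\subset\Theta$. For $H\in\Sigma$, set $H_*=H\cap A_*$, and let $p_H:A/H_*\to A/H$ be the projection.

For finite $T\subset\Theta$ we have $s_{T,t}(H)=p_H(s_{T,t}(H_*))$, so $\psi_H$ and $p_H\psi_{H_*}$ differ by a unit on $T$. Since $\Lambda$ is finite, they differ by a single unit on all of $\Theta$.

\emph{Step 2.} For every subgroup $H\le A_*$, the quotient $A/H$ contains $R^{(\aleph_2)}$. By Corollary \ref{pointwise}, $B/f(H)$ has an element of order $n$. By compactness of $f(\Sub(A_*))$, we can glue finitely many sections into a section $t_0\in\Gamma(B)[n]$ which is faithful on all of this set. We rescale $\psi_H$, first for countable $H\le A_*$, so that
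$$\psi_H(t_0)=s_{\{t_0\},t_0}(H).$$
We then rescale it for all other $H\in\Sigma$, using Step 1, so that $\psi_H=p_H\psi_{H_*}$ on $\Theta$.

\emph{Step 3.} Let $H_k\to H$ in $\Sigma$. To get $u_k=1$ in $(\dagger)$, it suffices to find $t_1$ such that $\psi_H(t_1)$ is faithful and has a representative which also represents $\psi_{H_k}(t_1)$ for large $k$. Indeed, this representative remains faithful modulo $H_k$ for large $k$, so adding $t_1$ to $T$ forces $u_k=1$.

If all the $H_k$ lie in $A_*$, take $t_1=t_0$. In general, take $t_1\in\Theta$ with $\psi_H(t_1)$ faithful, and let $a$ represent $\psi_{H_*}(t_1)$. Since $(H_k)_*\to H_*$, the first case shows that $a$ represents $\psi_{(H_k)_*}(t_1)$ for large $k$. By the normalization, $a$ represents $\psi_H(t_1)$, as well as $\psi_{H_k}(t_1)$ for large $k$.

\emph{Step 4.} Lemma \ref{extend}$(ii)$ with $\Lambda_0=\{1\}$ now gives, for each $t$, a section $\Psi(t)$ with $\Psi(t)(H)=\psi_H(t)$ on $\Sigma$. By density of $\Sigma$, the map $\Psi$ is additive. The clopen conditions $\Psi(t)(H)=0$ and $t(f(H))=0$ agree on $\Sigma$, hence everywhere.
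\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Suppose that $A$ contains $R^{(\aleph_1)}$. Every endomorphism $\theta$ of $\Gamma(A)[n]$ covering the identity is the multiplication by a locally constant function $\SA\to\Lambda$.
\end{lemma}
\begin{proof}
Fix $H\in\Sigma$, and set $Q=A/H$ and $\alpha=\theta_H$. Identify the subgroups of $Q$ with the subgroups of $A$ containing $H$. For $a\in Q[n]$, take $s\in\Gamma(A)[n]$ with $s(H)=a$. Both $s$ and $\theta(s)$ are represented by constants near $H$. So there is a finite set $X_a\subset Q\setminus\{0\}$ such that
$$\theta_N(a+N)=\alpha(a)+N\quad\text{whenever }N\le Q\text{ misses }X_a.$$

We claim that $\alpha(a)\in\Lambda a$. Let $(e_i)_{i<\omega_1}$ be a family in $Q[n]$ independent modulo $\gen{a,\alpha(a),X_a}$. For fixed $i$, the sets $\gen{a,e_i,e_j}\setminus\gen{a,e_i}$, $j\neq i$, are pairwise disjoint. So those which meet $X_{e_i}$ are indexed by a finite set $J_i$. Choose $j\ge\omega$ outside $\bigcup_{i<\omega}J_i$, and then $i<\omega$ outside $J_j$.

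Let $x$ be $e_i-e_j$ or $a+e_i-e_j$. By construction, $\gen x$ misses $X_a\cup X_{e_i}\cup X_{e_j}$. Hence $\theta_N(x+N)=\alpha(x)+N$ for all $N\le\gen x$. As $\theta_N$ is injective, $x\in N$ if and only if $\alpha(x)\in N$. Taking $N=\gen x$, and then $N=\gen{\alpha(x)}$, we get $\gen{\alpha(x)}=\gen x$. Thus
$$\alpha(a+e_i-e_j)=u(a+e_i-e_j),\qquad\alpha(e_i-e_j)=u'(e_i-e_j),$$
with $u,u'\in\Lambda$. So $\alpha(a)-ua=(u-u')(e_i-e_j)$, and both sides vanish by independence. This proves the claim.

If $e\in Q[n]$ is independent modulo $\gen a$, the claim applied to $a$, $e$ and $a+e$ shows that $\alpha$ multiplies $a$ by the same unit as $e$. We can take one $e$ for any two given elements. Comparing each $a$ with a fixed element of order $n$, we see that $\alpha$ is the multiplication by a unit $\varepsilon(H)$.

Let $s\in\Gamma(A)[n]$ be such that $s(H)$ has order $n$. Near $H$, the section $s$ is faithful and $\theta(s)-\varepsilon(H)s$ vanishes. So $\varepsilon$ is locally constant on $\Sigma$. It extends to $\SA$ by Lemma \ref{extend}$(i)$, and $\theta$ is the multiplication by $\varepsilon$ by density.
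\end{proof}

\subsection{Conclusion: rigidity}\label{subs:rigid}

\begin{proof}[Proof of Theorem \ref{thA}]
Suppose first that $B$ also contains $R^{(\aleph_2)}$. Proposition \ref{lift} gives homomorphisms $\Psi$ and $\Phi$ covering $f^{-1}$ and $f$. By Lemma \ref{unique}, $\Psi\Phi$ and $\Phi\Psi$ are bijective. So $\Phi$ is an isomorphism.

In general, we apply Corollary \ref{pointwise} at the zero subgroup. If one of $A$, $B$ has rank at least $\aleph_2$, it is a quotient of the other, so both have rank at least $\aleph_2$. The first case, for $n=0$, gives an isomorphism $\Gamma(A)\to\Gamma(B)$ covering $f$, which we restrict to $\Gamma(A)[n]$. Otherwise $n\ge2$, and a quotient of $B$ contains $R^{(\aleph_2)}$. Lemma \ref{large}$(ii)$ brings us back to the first case.

Uniqueness is Lemma \ref{unique}, and the maps $\Phi_H$ give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
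By Lemma \ref{stone}, we have to cover $f$ by an isomorphism $\Gamma(A)\to\Gamma(B)$. This also gives $A\simeq B/f(0)$ and $B\simeq A/f^{-1}(0)$. If one of the groups has rank at least $\aleph_2$, Theorem \ref{thA} applies with $n=0$.

Otherwise both are thick torsion groups, and by Theorem \ref{thA} the same orders of elements occur in both. Choose a sequence $n_1\mid n_2\mid\cdots$ of such orders, with $n_1\ge2$, so that every order divides some $n_j$. Then $\Gamma(A)=\bigcup_j\Gamma(A)[n_j]$, and similarly for $B$. Let $\Phi_j$ be given by Theorem \ref{thA} for $n_j$. On $\Gamma(A)[n_j]$, the maps $\Phi_{j+1}$ and $\Phi_j$ differ by a locally constant function with values in $(\Z/n_j\Z)^\times$. This function lifts to $(\Z/n_{j+1}\Z)^\times$. We can therefore correct the maps one after the other, so that $\Phi_{j+1}$ extends $\Phi_j$. Their union is the required isomorphism.
\end{proof}

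\begin{proof}[Proof of Corollary \ref{corC}]
There are at most $2^\kappa$ groups of cardinality $\kappa$ up to isomorphism. Shelah \cite{She74} constructed $2^\kappa$ torsion-free groups of cardinality $\kappa$ with no non-zero homomorphism from any one of them to another. They have rank $\kappa$, so their spaces are pairwise non-homeomorphic by Theorem \ref{thB}.

If $|A|=\kappa$, then Theorem \ref{thA} applies for some $n$, by Lemma \ref{large}$(i)$. As $A[n]\neq0$, no homeomorphism of $\SA$ maps the point $0$ to the point $A$.

In $(ii)$, Theorem \ref{thB} gives surjections $A\to B\to A$. Their composite is injective because $A$ is Hopfian, so the first one is an isomorphism.
\end{proof}

\section{Absorption and classification}\label{sec:abs}

In this section all groups have cardinality at most some infinite $\kappa$. We fix a group $\Omega$ into which they all embed, for instance $(\Q\oplus\Q/\Z)^{(\kappa)}$.

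\subsection{Tame maps}

A subset of $\Hom(A,\Omega)$ is \emph{constructible} if it is a finite Boolean combination of sets $\{\alpha\mid\alpha(a)=0\}$. A function from a constructible set to $\Omega$ is \emph{tame} if it is an evaluation $\alpha\mapsto\alpha(a)$ on each piece of some finite constructible partition. A map $g$ between constructible subsets of $\Hom(A,\Omega)$ and $\Hom(B,\Omega)$ is tame if $\alpha\mapsto g(\alpha)(b)$ is tame for every $b\in B$.

Inverse images of constructible sets under tame maps are constructible. Tame maps are stable under composition and under gluing along finite constructible partitions. A \emph{tame isomorphism} is a tame bijection with tame inverse. We write $A\approx B$ if there is a tame isomorphism $\Hom(A,\Omega)\to\Hom(B,\Omega)$. This is an equivalence relation.

\begin{lemma}\label{tame}
If $A_i\approx B_i$ for all $i$, then $\bigoplus A_i\approx\bigoplus B_i$. If $A\approx B$, then $\SA$ and $\SB$ are homeomorphic.
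\end{lemma}
\begin{proof}
A finite sum of tame functions is tame, so a product of tame maps is tame. This gives the first assertion.

Let $g:\Hom(A,\Omega)\to\Hom(B,\Omega)$ be tame. For each $b$, the condition $b\in\ker g(\alpha)$ depends only on the trace of $\ker\alpha$ on a finite set. Every subgroup of $A$ is a kernel, so $\ker\alpha\mapsto\ker g(\alpha)$ is a well-defined continuous map $\SA\to\SB$. A tame inverse of $g$ induces a continuous inverse.
\end{proof}

\subsection{Absorption}

The next proof is a back-and-forth argument, in the manner of Vaught's criterion for countable Boolean algebras.

\begin{proposition}\label{absorb}
Let $C$ be a countable group and $F$ a finitely generated subgroup. Then $C^{(\omega)}\approx C^{(\omega)}\oplus C/F$.
\end{proposition}
\begin{proof}
Set $P=C^{(\omega)}$, $X=\Hom(C,\Omega)$ and $Y=X^\omega=\Hom(P,\Omega)$. We use the tame identifications $Y=X^m\times Y$. Call a subset of $Y$ \emph{pointed} if it is constructible and contains $0$. We show that any two pointed sets $N,N'$ are tamely isomorphic. The proposition is the case $N=Y$, $N'=\Hom(C/F,\Omega)\times Y$.

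A \emph{matching} consists of finite constructible partitions $N=\bigsqcup N_i$ and $N'=\bigsqcup N'_i$, and tame isomorphisms
$$N_i\simeq W_i\times Z_i,\qquad N'_i\simeq W_i\times Z'_i,$$
where $W_i$ is constructible in a finite power of $X$, and $Z_i,Z'_i$ are pointed. Its \emph{relation} $\rho\subset N\times N'$ consists of the pairs in some $N_i\times N'_i$ with the same coordinate in $W_i$. It projects onto both $N$ and $N'$. There is a matching with a single piece, where $W_i=X^0$ is a point.

We claim that for every matching and every $a\in P$, there are a new matching, with relation $\tilde\rho\subset\rho$, and a tame function $h_a$ on $N'$, such that $\alpha(a)=h_a(\beta)$ for all $(\alpha,\beta)\in\tilde\rho$.

We treat each pair of pieces $(W\times Z,W\times Z')$ separately. On the first piece, $\alpha(a)$ is a tame function of $(w,z)$, so it depends on $z$ only through its restriction to a finite set $E\subset P$. Let $V$ be the set of $z\in Z$ which are not identically zero on $E$. Choose $m$ so large that $E\subset C^m$, $V=V_0\times Y$ and $Z'=Z'_0\times Y$, with $V_0,Z'_0\subset X^m$ constructible. As $0\notin V_0$, the set
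$$V'=Z'_0\times V_0\times Y\subset Z'$$
does not contain $0$. Exchanging two blocks of coordinates gives $V'\simeq V_0\times Z'$. We replace our pair of pieces by the two pairs
$$\big(W\times(Z\setminus V),\ W\times(Z'\setminus V')\big),\qquad\big((W\times V_0)\times Y,\ (W\times V_0)\times Z'\big).$$
This yields a matching whose relation is contained in $\rho$. On each new piece of $N$, the value $\alpha(a)$ depends only on the first factor, $W$ or $W\times V_0$. If $\beta\in N'$ has first coordinate $w$ in the new matching, let $h_a(\beta)$ be the value at $a$ of the point $(w,0)$ of the corresponding piece of $N$. This proves the claim.

Enumerate $P$, and apply the claim and its symmetric version alternately. We get decreasing relations $\rho_k$, and tame functions $h_a$ on $N'$ and $h'_a$ on $N$, such that for each $a$ and all large $k$,
$$(\alpha,\beta)\in\rho_k\ \Longrightarrow\ \alpha(a)=h_a(\beta)\text{ and }\beta(a)=h'_a(\alpha).$$
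Given $\alpha\in N$, choose $\beta_k$ with $(\alpha,\beta_k)\in\rho_k$. Give $\Omega$ the discrete topology. Then $\beta_k$ converges pointwise to the map $g(\alpha):a\mapsto h'_a(\alpha)$. For pointwise convergence, $N'$ is closed in $\Omega^P$ and tame functions are locally constant. So $g(\alpha)\in N'$, and $h_a(g(\alpha))=\alpha(a)$ for all $a$. Symmetrically, $g'(\beta):a\mapsto h_a(\beta)$ defines a map $N'\to N$. Both maps are tame. We have just seen that $g'g$ is the identity, and so is $gg'$ by symmetry.
\end{proof}

Taking direct sums, we get the following.

\begin{corollary}\label{absorb2}
Let $C$ be a countable group, $(F_j)$ a countable family of finitely generated subgroups, and $\mu$ an infinite cardinal. Then
$$C^{(\mu)}\approx C^{(\mu)}\oplus\bigoplus_j(C/F_j)^{(\mu)}.$$
\end{corollary}

\subsection{Conclusion: classification}\label{subs:class}

\begin{proof}[Proof of Theorem \ref{thD}]
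The groups $A$ and $B$ are thick, so the condition is necessary by Theorem \ref{thB} and Lemma \ref{gamma}. For the converse it suffices, by Lemma \ref{tame}, to prove that $A\approx\Gamma(A)$.

Let $F\le A$ be finitely generated. Write $A=C\oplus A'$, with $C$ countable and containing $F$. Since $A\simeq A^{(\omega)}$, Proposition \ref{absorb} gives
$$A\simeq C^{(\omega)}\oplus A'^{(\omega)}\approx C^{(\omega)}\oplus C/F\oplus A'^{(\omega)}\simeq A\oplus A/F.$$
Summing over the $\kappa$ possible subgroups $F$, we obtain $A\approx A\oplus\Gamma(A)$. The last group is isomorphic to $\Gamma(A)$, because $A$ is a direct summand of $\Gamma(A)$ and $A\oplus A\simeq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Suppose that the spaces are homeomorphic. By Theorem \ref{thB}, each group is a quotient of the other. This gives $(ii)$, as these cardinals do not increase under quotients. It also gives $(i)$ in the divisible case. If $A$ is a direct sum of cyclic groups, then so is $A/F$ for finitely generated $F$, and hence so is $\Gamma(A)$. Now $B$ embeds into $\Gamma(B)\simeq\Gamma(A)$. By Kulikov's theorem \cite[Theorem 18.1]{Fuc70}, a subgroup of a direct sum of cyclic groups is again one, and $(i)$ follows.

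Conversely, assume $(i)$ and $(ii)$. Both groups are then thick. It is enough to show that $A\approx A_0$, for a group $A_0$ depending only on the family considered, on $r=r(A)$ and on the $m_{p,k}=m_{p,k}(A)$. By thickness, $r$ is zero or uncountable, and each $m_{p,k}$ is $1$ or uncountable.

Let $A=\Z^{(r)}\oplus\bigoplus_{p,j}(\Z/p^j\Z)^{(u_{p,j})}$. If $m_{p,k}=1$, then $u_{p,k+1}=0$. Otherwise $m_{p,k}\ge u_{p,k+1}$, and $m_{p,k}$ is the sum of the infinite cardinals among $r$ and the $u_{p,j}$, $j>k$. Applying Corollary \ref{absorb2} to each summand of infinite multiplicity, we get
$$A\approx\Z^{(r)}\oplus\bigoplus_{m_{p,k}>1}(\Z/p^{k+1}\Z)^{(m_{p,k})}.$$
If $A$ is divisible, the same corollary, for $C=\Q$ and the subgroup $\Z$, gives
\[A\approx A\oplus(\Q/\Z)^{(r)}\simeq\Q^{(r)}\oplus\bigoplus_{m_{p,0}>1}(\Z[1/p]/\Z)^{(m_{p,0})}.\qedhere\]
\end{proof}

\subsection{Examples}

Let $\kappa\ge\aleph_2$. Three examples show the limits of Theorem \ref{thB}.

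Piecewise isomorphism cannot be replaced by isomorphism, even for torsion-free groups. Let $C=\Z[1/2]\oplus\Z[1/3]$, so that $C/\gen{(1,-1)}\simeq\Z[1/6]$. By Proposition \ref{absorb}, $C^{(\kappa)}$ and $C^{(\kappa)}\oplus\Z[1/6]$ have homeomorphic spaces of subgroups. Only the second group has a non-zero element divisible by all powers of $6$.

Nor is it enough that each group be a quotient of the other. This holds for $\Z^{(\kappa)}$ and $\Z^{(\kappa)}\oplus\Q$, whose spaces are not homeomorphic by Theorem \ref{thE}. Thus the topology can detect a single summand of rank one.

Finally, thickness cannot be weakened to a condition on cardinality. Let $V=(\Z/2\Z)^{(\kappa)}$. The spaces $\Sub(V\oplus\Z/3\Z)$ and $\Sub(V\oplus\Z/5\Z)$ both consist of two disjoint copies of $\Sub(V)$, while neither group is a quotient of the other.

\begin{thebibliography}{CGP10}

\bibitem[Bae39]{Bae39} R. Baer. The significance of the system of subgroups for the structure of the group. \emph{Amer. J. Math.} 61 (1939), 1--44.

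\bibitem[CGP10]{CGP10} Y. de Cornulier, L. Guyot and W. Pitsch. The space of subgroups of an abelian group. \emph{J. Lond. Math. Soc.} (2) 81 (2010), 727--746. arXiv:0811.1549.

\bibitem[Fuc70]{Fuc70} L. Fuchs. \emph{Infinite abelian groups}, Vol.~I. Academic Press, 1970.

\bibitem[GS10]{GS10} P. Gartside and M. Smith. Counting the closed subgroups of profinite groups. \emph{J. Group Theory} 13 (2010), 41--61. arXiv:0809.4734.

\bibitem[LP08]{LP08} A. Leiderman and I. V. Protasov. Cellularity of a space of subgroups of a discrete group. \emph{Comment. Math. Univ. Carolin.} 49 (2008), 519--522.

\bibitem[Sch94]{Sch94} R. Schmidt. \emph{Subgroup lattices of groups}. De Gruyter, 1994.

\bibitem[Sha76]{Sha76} L. B. Shapiro. The space of closed subsets of $D^{\aleph_2}$ is not a dyadic bicompact. \emph{Soviet Math. Dokl.} 17 (1976), 937--941.

\bibitem[Shc81]{Shc81} E. V. Shchepin. Functors and uncountable powers of compacta. \emph{Russian Math. Surveys} 36:3 (1981), 1--71.

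\bibitem[She74]{She74} S. Shelah. Infinite abelian groups, Whitehead problem and some constructions. \emph{Israel J. Math.} 18 (1974), 243--256.

\bibitem[Tsy86]{Tsy86} Yu. V. Tsybenko. Dyadicity of a space of subgroups of a topological group. \emph{Ukrain. Mat. Zh.} 38 (1986), 635--639.

\end{thebibliography}

\end{document}
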